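\documentclass[reqno,11pt]{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\di}{\mathrm{d}}
\newcommand{\hd}{\dim_{\mathcal H}}
\newcommand{\hc}{\mathcal H_\infty}
\newcommand{\en}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sH}{\mathsf H}
\newcommand{\sV}{\mathsf V}
\newcommand{\fm}{\mathfrak m}
\newcommand{\area}{\operatorname{area}}

\title[Exact dimensions of shrinking target sets]{Exact dimensions of shrinking target sets for geodesics in variable negative curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Nandi gave upper and lower bounds for the Hausdorff dimension of the set of geodesic rays that approach a submanifold of a negatively curved manifold exponentially fast. Their bounds meet only in constant curvature. We find the exact dimension for every compact submanifold of a rank one locally symmetric space of finite volume, and for almost every point of an arbitrary closed negatively curved surface, at all rates of approach. On surfaces the answer is a variational formula in entropy and Lyapunov exponents, and we show that it can fail at individual points. For points of an arbitrary closed negatively curved manifold we obtain an exact formula in an explicit range of rates.
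\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The study of geodesics visiting shrinking targets goes back to Sullivan's logarithm law \cite{Sul}, and the dimension theory of such problems to Hill and Velani \cite{HV}. Let $M$ be a manifold of dimension $n$ with sectional curvature in $[-a^2,-1]$, and let $h$ be the critical exponent of $\pi_1(M)$. Fix $x_0\in M$ and give the unit sphere $SM_{x_0}$ the visual metric. For a nonempty compact set $N\subset M$ and $\tau>0$, put
\[
E^\tau_N=\{v\in SM_{x_0}\mid \operatorname{dist}(\gamma_v(t),N)<e^{-\tau t}\text{ for arbitrarily large }t\}.
\]
For convex submanifolds $N$ of dimension $s$, under hypotheses on the fundamental groups, Ghosh and Nandi \cite[Theorem 4.10]{GN} proved
\begin{equation}\label{GN}
\frac{h+\tau s}{1+\tau}\le\hd E^\tau_N\le\frac{h+\tau s}{1+\tau/a}.
\end{equation}
Point targets in closed manifolds had been treated by Hersonsky and Paulin \cite{HP}. Related work includes Maucourant's zero-one law \cite{Mau} and Zheng's dimension formula for targets at infinity in rank one \cite{Zhe}. When $a=1$, \eqref{GN} is an equality, and this is \cite[Theorem 1.1]{GN}. To our knowledge the dimension has not previously been determined in variable curvature. That is the subject of this paper. (In \cite{GN} the radius is $Ce^{-\tau t}$ for some $C$. Our formulas are continuous in $\tau$, so they hold for that definition too.)

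We start with rank one locally symmetric spaces, normalized to have maximal sectional curvature $-1$. Put $q=0,1,3,7$ in the real, complex, quaternionic and octonionic cases respectively. Then $h=n-1+q$.

\begin{thm}\label{A}
Let $M$ be a rank one locally symmetric manifold of finite volume, and let $N$ be any compact $C^1$ submanifold of dimension $0\le s\le n-1$. For every $x_0$ and every $\tau>0$,
\[
\hd E^\tau_N=\min\left\{\frac{h+\tau(s+q)}{1+\tau},\ \frac{h+\tau s}{1+\tau/2}\right\}.
\]
If $s<n-1$, the Hausdorff measure of $E^\tau_N$ in this dimension is infinite.
\end{thm}

No convexity is assumed. If $s<q$, there is a phase transition at $\tau=(n-1-q)/(q-s)$. Theorem \ref{arb} extends the result, for closed $M$ and almost every $x_0$, to arbitrary decreasing families of open targets.

Next let $M$ be any closed negatively curved surface. Closed curves are crossed infinitely often by almost every ray, so the case of interest is $N=\{p\}$. For a probability measure $m$ invariant under the geodesic flow, let $h(m)$ be its entropy and $\lambda(m)$ its mean positive Lyapunov exponent. The numbers $\lambda(m)$ fill an interval $I=[\lambda_-,\lambda_+]\subset[1,a]$. For $\lambda,\lambda'\in I$ set
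\begin{gather*}
S(\lambda)=\max\{h(m)\mid\lambda(m)=\lambda\},\qquad D(\lambda)=S(\lambda)/\lambda,\qquad\vartheta(\lambda)=\min\{1,\tau/\lambda\},\\
G(\lambda,\lambda')=(1-\vartheta(\lambda))h+\vartheta(\lambda)S(\lambda)-\tau(1-D(\lambda')).
\end{gather*}

\begin{thm}\label{B}
Let $M$ be a closed surface with curvature in $[-a^2,-1]$, and let $x_0\in M$. For Lebesgue almost every $p\in M$ and all $\tau>0$,
\[
\hd E^\tau_p=\Delta(\tau):=\max\left\{\frac{G(\lambda,\lambda')}{1+\tau/\lambda'}\ \middle|\ \lambda,\lambda'\in I,\ D(\lambda)+D(\lambda')\ge1\right\}.
\]
\end{thm}

One would hope for a formula valid at every $p$, as in Theorem \ref{A}. The next result shows that there is none which is independent of $p$. Call $p$ a \emph{centre of symmetry} if an isometry of $M$ fixes $p$ with derivative $-\mathrm{id}$.

\begin{thm}\label{C}
Let $M$ and $x_0$ be as in Theorem \ref{B}, and let $0<\tau<\lambda_-$. For every $p\in M$,
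\[
\hd E^\tau_p\le\Delta^*(\tau):=\max_{\lambda\in I}\frac{(1-\tau/\lambda)h+\tau D(\lambda)}{1+\tau/\lambda},
\]
with equality if $p$ is a centre of symmetry. If the curvature is not constant, then
\[
\frac h{1+\tau}<\Delta(\tau)<\Delta^*(\tau)<\frac h{1+\tau/a}.
\]
\end{thm}

For an example, perturb a hyperbolic metric in genus two to a metric of nonconstant curvature invariant under the hyperelliptic involution, and rescale. The six fixed points of the involution then give a strictly larger dimension than almost every other point.

A formula for all targets must therefore involve the target itself. Let $N_0$ be a compact subset of $\tilde M$ projecting onto $N$, and let $N(r)$ be its open $r$-neighbourhood. Let $\Pi_\eta N(r)\subset\partial\tilde M$ be the shadow of $N(r)$ seen from $\eta\in\partial\tilde M$, and let $\mu$ be the Patterson--Sullivan measure. Using Hausdorff content and the upper integral, define
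\[
\mathcal I_\alpha(r)=\int\hc^\alpha(\Pi_\eta N(r))\,d\mu(\eta),\qquad\Phi_N(\alpha)=\liminf_{r\to0}\frac{\log\mathcal I_\alpha(r)}{\log r}.
\]

\begin{thm}\label{D}
Let $M$ be a closed manifold with curvature in $[-a^2,-1]$, and let $N$ be a compact set of upper box dimension $s$. If $0<\tau<\frac{h-as}{a(h+s)}$, then for every $x_0$,
\[
\hd E^\tau_N=\sup\{\alpha\in[0,h]\mid\tau\Phi_N(\alpha)<h-\alpha\}.
\]
In particular, this holds for every point target when $0<\tau<1/a$.
\end{thm}

For manifolds of dimension at least three that are not locally symmetric, we do not obtain a formula outside this range, and we do not evaluate $\Phi_N$ in closed form.

\subsection{Shadows of small balls}
In constant curvature the shadow of a small ball is a visual ball of known radius. In the other symmetric spaces it is not a visual ball, and there are two competing ways to cover it. The same two regimes occur in Gromov's dimension comparison problem \cite{BTW} and for random rectangles in the Heisenberg group \cite{EJJ}. For arbitrary targets we average energies over directions, as in Kaufman's proof of the projection theorem (see \cite{Mat}).

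On a surface the shadow is an arc, but its visual size depends on the geodesic \emph{after} it has passed the target. In Theorem \ref{B}, $\lambda$ is the Lyapunov exponent before the passage and $\lambda'$ is the exponent after it. The condition $D(\lambda)+D(\lambda')\ge1$ decides whether such geodesics pass near a typical point. It is the threshold found by Ledrappier and Lindenstrauss \cite{LL} for projections of invariant measures. Our second moment estimate is in the spirit of C\'ordoba's argument for tubes in the plane \cite{Cor}.

\subsection{Large intersections}
All our lower bounds come with a form of Falconer's large intersection property \cite{Fal}. In the following cases this turns the two-sided estimate of \cite[Theorem 1.4]{GN} into an equality.

\begin{cor}\label{LIP}
Fix $M$ and $x_0$. For countably many targets $N_i$ and rates $\tau_i$ to which one of the formulas above applies,
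\[
\hd\bigcap_iE^{\tau_i}_{N_i}=\inf_i\hd E^{\tau_i}_{N_i}.
\]
\end{cor}

\subsection*{Structure of the paper}
Section 2 collects preliminaries. Section 3 recalls the mass transference principle we use and proves Theorem \ref{D}. Section 4 treats locally symmetric spaces, and Section 5 treats surfaces. We write $A\lesssim B$ if $A\le CB$ with $C$ independent of the varying parameters, and $A\approx B$ if also $B\lesssim A$.

\section{Preliminaries}

Throughout, $M=\Gamma\backslash X$ is either closed or locally symmetric of finite volume. We write $\rho$ for the distance on $X=\tilde M$, and $\overline X=X\cup\partial X$. Let $o$ be a lift of $x_0$, identify $SM_{x_0}$ with $\partial X$, and put $|g|=\rho(o,go)$.

\subsection{The visual metric and shadows}
The visual metric at $x$ is $\di_x(\xi,\xi')=e^{-(\xi|\xi')_x}$; see \cite{Bou}. We omit the base point when it is $o$. For $\zeta\in\overline X$, let $\zeta(u)$ be the point of $[o,\zeta]$ at distance $u$ from $o$. For $y\in\overline X$, let $\Pi_yz\in\partial X$ be the endpoint of the geodesic from $y$ through $z$. The measure $\mu$ is $h$-Ahlfors regular \cite{Coo}, and
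\begin{equation}\label{count}
\#\{g\mid|g|\le t,\ (go|\zeta)\ge k\}\lesssim e^{h(t-k)}\qquad(0\le k\le t).
\end{equation}
An element $g$ distorts $\di$ by a factor between $e^{-|g|}$ and $e^{|g|}$. On the shadow of a fixed compact set seen from $g^{-1}o$, the factor is $\approx e^{-|g|}$. With $t$ running over the integers,
\begin{equation}\label{cover}
E^\tau_N\subset\limsup_t\bigcup_{t\le|g|<t+1}g\,\Pi_{g^{-1}o}N(Ce^{-\tau t}).
\end{equation}

\begin{lem}\label{shadow}
Let $z$ range over a compact set, let $0<r\le1$, and let $\zeta,\zeta'\in\overline X$ be at distance at least $2$ from $z$.
\begin{enumerate}
\item $B(\Pi_\zeta z,r/C)\subset\Pi_\zeta B(z,r)\subset B(\Pi_\zeta z,Cr^{1/a})$.
\item If $(\zeta|\zeta')\ge\log(1/r)+C$, then $\Pi_\zeta z\in\Pi_{\zeta'}B(z,r)$.
\end{enumerate}
\end{lem}

\begin{proof}
By the CAT($-1$) inequality, two points with Gromov product $u$ at $z$ subtend an angle $O(e^{-u})$ there. Also, a triangle with angle $\pi-\theta$ at $z$ has its opposite side within $O(\theta)$ of $z$ when $\theta$ is small. These facts give (2) and the first inclusion in (1). By the lower curvature bound, two rays from $\zeta$ through $B(z,r)$ stay boundedly close for a further time $a^{-1}\log(1/r)$. This gives the second inclusion.
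\end{proof}

\subsection{Aligned elements}
Fix open sets $W^\pm\subset\overline X$ with disjoint closures, and open sets $W_0^\pm$ that meet $\partial X$ and have closures in $W^\pm$. Gromov products between $W^+$ and $W^-$ are bounded. Hence, if $g^{-1}o\in W^-$ and $\zeta\in W^+$, then $[o,g\zeta]$ passes boundedly close to $go$. Call $g$ \emph{aligned} if $go\in W_0^+$ and $g^{-1}o\in W_0^-$.

\begin{lem}\label{align}
\begin{enumerate}
\item For each open $W\subset\overline X$ meeting $\partial X$ there is a finite $F\subset\Gamma$ such that, if $|g|$ is large, then $(gf)^{-1}o\in W$ for some $f\in F$.
\item There is a finite $F\subset\Gamma$ such that, if $|g|$ is large, then $fgf'$ is aligned for some $f,f'\in F$.
\item If $M$ is closed, then for each small ball $B=B(\xi,r)\subset\partial X$ there is $g_B\in\Gamma$ such that $g_Bo$ is boundedly close to $\xi(\log(1/r))$, $g_B^{-1}o\in W^-$, and $g_B(W^+\cap\partial X)\subset B$.
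\end{enumerate}
\end{lem}

\begin{proof}
By minimality, finitely many translates of $W$ cover a neighbourhood of $\partial X$. This is (1). For (2), apply (1) to $g$ and $g^{-1}$ with sets slightly smaller than $W_0^\mp$. For (3), apply (1) to an element $g$ with $go$ near $\xi(\log(1/r)+C)$, where $C$ is large.
\end{proof}

\subsection{Hausdorff content}
We write $\hc^\alpha$ for Hausdorff content and $\en_\alpha(\nu)$ for the $\alpha$-energy of a measure. Applying Cauchy--Schwarz to a disjoint cover of $A$ gives
\begin{equation}\label{energy}
\hc^\alpha(A)\ge\nu(A)^2/\en_\alpha(\nu).
\end{equation}
We also use Frostman's lemma \cite[Chapter 8]{Mat}: an open set $A$ in a compact doubling space carries a measure $\nu$ of mass $\approx\hc^\alpha(A)$ with $\nu(B(z,r))\le r^\alpha$ for all $z$ and $r$.

\section{Diophantine approximation}

\subsection{Mass transference}
For $0<\alpha\le h$, let $\cG^\alpha$ be the class of $G_\delta$ sets $E\subset\partial X$ such that $\hc^\alpha(E\cap B)\gtrsim\hc^\alpha(B)$ for all balls $B$. We use the following form, due to He, of the mass transference principle of Beresnevich and Velani \cite{BV}. Earlier versions for open sets are in \cite{GN,KR,Eri}.

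\begin{thm}[{\cite[Theorems 2.4 and 2.5]{He}}]\label{MTP}
The class $\cG^\alpha$ is closed under countable intersections, and its members satisfy $\mathcal H^\alpha(E)=\mathcal H^\alpha(\partial X)$. Suppose that $B_i$ are balls with radii tending to zero, that $\limsup B_i$ has full $\mu$-measure, and that $U_i\subset B_i$ are open sets with $\hc^\alpha(U_i)\gtrsim\mu(B_i)$. Then $\limsup U_i\in\cG^\alpha$.
\end{thm}

In each case we prove the lower bound by showing that $E^\tau_N\in\cG^\alpha$ for all positive $\alpha$ below the claimed dimension. This also proves Corollary \ref{LIP}.

\begin{cor}\label{crit}
Let $M$ be closed. Let $U(x,t_0)$ be the set of $\xi\in W^+\cap\partial X$ such that the ray from $x$ to $\xi$ is at distance less than $e^{-\tau t}$ from $\Gamma N_0$ at some time $t\ge t_0$. If $\hc^\alpha(U(x,t_0))\ge c_0>0$ for all $x\in\Gamma o$ and all $t_0$, then $E^\tau_N\in\cG^\alpha$.
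\end{cor}

\begin{proof}
For each large $j$, cover $\partial X$ by finitely many balls $B$ of radius $2^{-j}$. The open set $g_BU(g_B^{-1}o,j)$ lies in $B$ and has content $\gtrsim2^{-j\alpha}\gtrsim\mu(B)$. It consists of rays from $o$ that hit the target after time $j$. Apply Theorem \ref{MTP}.
\end{proof}

\subsection{A formula in every dimension}

\begin{proof}[Proof of Theorem \ref{D}]
The function $\Phi_N$ is nondecreasing, and $\Phi_N(\alpha)\le\alpha$ by Lemma \ref{shadow}(1). So the supremum $\alpha_*$ in the statement is at least $h/(1+\tau)$. Note also that $\tau<1$.

\textbf{Upper bound.} Let $r=Ce^{-\tau t}$, $t\le|g|<t+1$ and $y=g^{-1}o$. For large $t$, Lemma \ref{shadow}(2) gives $\Pi_yN(r)\subset\Pi_\eta N(2r)$ for all $\eta\in B(\Pi_oy,e^{-t})$. These balls have measure $\approx e^{-ht}$ and bounded overlap. Hence the $t$-th set in \eqref{cover} has content $\lesssim e^{(h-\alpha)t}\mathcal I_\alpha(2r)$. This is summable for $\alpha_*<\alpha\le h$.

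\textbf{Lower bound.} Take $\alpha<\alpha_*$ close to $\alpha_*$. The hypothesis on $\tau$ then gives $h-\alpha<\alpha/a-s$. So, by Lemma \ref{shadow}(1),
\begin{equation}\label{smallw}
\hc^\alpha(\Pi_\eta N(2r))\lesssim r^{h-\alpha}\qquad\text{for all }\eta.
\end{equation}
Choose $\tau'\in(\tau,1)$ with $\tau'\Phi_N(\alpha)<h-\alpha$. There are arbitrarily large $t$ such that $r=e^{-\tau't}$ satisfies $\mathcal I_\alpha(r)\ge e^{-(h-\alpha)t}$. Put $t_2=\log(1/r)+C_1$, with $C_1$ large, and $t_1=t-t_2$.

Let $\{\eta_j\}$ be a maximal $e^{-t_2}$-separated set, and put $w_j=\hc^\alpha(\Pi_{\eta_j}N(2r))$. By Lemma \ref{shadow}(2), $\sum w_j\gtrsim e^{ht_2}\mathcal I_\alpha(r)$. By Lemma \ref{align}(1), choose $\gamma_j\in\Gamma$ with $\gamma_jo\in W_0^+$ and with $\gamma_j^{-1}o$ boundedly close to $\eta_j(t_2)$. If $x\in W^-$ or $x=o$, then $(\gamma_j^{-1}x|\eta_j)\ge t_2-O(1)$. Therefore
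\begin{equation}\label{Fj}
F_j:=\gamma_j\Pi_{\eta_j}N(2r)\subset\Pi_x(\gamma_jN(4r)).
\end{equation}
In particular, $F_j$ lies within $O(e^{-t_2})$ of $\Pi_o(\gamma_jo)$, and so in $W^+$.

Take a Frostman measure of mass $\approx e^{-\alpha t_2}w_j$ on each $F_j$, and let $\nu$ be their sum. A ball of radius at most $e^{-t_2}$ meets boundedly many $F_j$. By \eqref{count} and \eqref{smallw}, a ball of radius $e^{-k}$ with $0\le k\le t_2$ has $\nu$-measure
\[
\lesssim e^{h(t_2-k)}e^{-\alpha t_2}e^{-(h-\alpha)t_2}\le e^{-\alpha k}.
\]
Thus $\nu(B(\xi,\delta))\lesssim\delta^\alpha$ at all scales. It follows that $F=\bigcup F_j$ has content $\gtrsim e^{-\alpha t_2}\sum w_j\gtrsim e^{-(h-\alpha)t_1}$.

Cover $\partial X$ by finitely many balls $B$ of radius $e^{-t_1}$. The open set $g_BF\subset B$ has content $\gtrsim e^{-ht_1}\approx\mu(B)$. By \eqref{Fj} with $x=g_B^{-1}o$, its rays come within $4e^{-\tau't}$ of $\Gamma N_0$ at time $t+O(1)$. Theorem \ref{MTP} gives $E^\tau_N\in\cG^\alpha$.
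\end{proof}

\section{Shrinking targets in locally symmetric spaces}

In this section $X$ is symmetric. For a unit vector $v$, let $\sH_v$ and $\sV_v$ be the orthogonal projections onto the subspaces of $v^\perp$ on which the Jacobi operator has eigenvalue $-1$ and $-4$. We call these subspaces horizontal and vertical. Their dimensions are $n-1-q$ and $q$. Put
\[
\sigma(\alpha)=\max\{\alpha-q,\alpha/2\}.
\]
The number in Theorem \ref{A} is the unique solution of
\begin{equation}\label{root}
h-\alpha=\tau(\sigma(\alpha)-s).
\end{equation}
It is at most $h$, with equality only if $s=n-1$.

\subsection{The shape of shadows}
Suppose $q>0$. The stabilizer of $v$ is transitive on pairs consisting of a horizontal and a vertical line. So any two vectors at a point are tangent to a common totally geodesic complex hyperbolic plane. Computing in that plane shows that, for unit vectors $v,w$,
\begin{equation}\label{sym}
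|\sV_vw|=|\sV_wv|,\qquad|\sH_vw|=|\sH_wv|.
\end{equation}
For $q=0$ this is immediate.

\begin{lem}\label{box}
Let $t=\rho(y,z)\ge2$, and let $v$ be the unit vector at $z$ pointing away from $y$. For $w\in T_zX$ with $|w|\le1$,
\[
\di_y(\Pi_yz,\Pi_y\exp_zw)\approx e^{-t}\big(|\sH_vw|+|\sV_vw|^{1/2}\big).
\]
\end{lem}

\begin{proof}
We may work in the ball model of the complex hyperbolic plane, or in its real points if $q=0$. Take $z=0$ and $y=(-T,0)$, where $T=\tanh t$. Write $\exp_zw=(\zeta_1,\zeta_2)$. Then $|\zeta_2|\approx|\sH_vw|$ and $|\operatorname{Im}\zeta_1|\approx|\sV_vw|$. The isometry
\[
\phi(\zeta)=\left(\frac{\zeta_1+T}{1+T\zeta_1},\frac{\sqrt{1-T^2}\,\zeta_2}{1+T\zeta_1}\right)
\]
takes $y$ to $0$. It takes the two endpoints to $(1,0)$ and $u=\phi(\zeta)/|\phi(\zeta)|$. Since $|\zeta|\le\tanh1<T$, we have $\operatorname{Re}u_1>0$, and
\[
|u_2|\approx e^{-t}|\zeta_2|,\qquad|\operatorname{Im}u_1|\approx e^{-2t}|\operatorname{Im}\zeta_1|.
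\]
Finally, $\di_0((1,0),u)^2=\frac12|1-u_1|\approx|u_2|^2+|\operatorname{Im}u_1|$.
\end{proof}

\begin{lem}\label{upper}
If $t=\rho(y,z)\ge3$ and $r\le1/4$, then $\hc^\alpha(\Pi_yB(z,r))\lesssim e^{-\alpha t}r^{\sigma(\alpha)}$ in the metric $\di_y$.
\end{lem}

\begin{proof}
By Lemma \ref{box}, the shadow has diameter $\lesssim e^{-t}r^{1/2}$. This gives the exponent $\alpha/2$. Next, let $z_i\in B(z,r)$ have $e^{-t}r$-separated images, and let $v_i$ point away from $y$ at $z_i$. For small $c$, the sets $\exp_{z_i}\{|w|\le cr,\ |\sV_{v_i}w|\le c^2r^2\}$ have disjoint images. They lie in $B(z,2r)$ and have volume $\approx r^{n+q}$. So there are $O(r^{-q})$ points $z_i$, which gives the exponent $\alpha-q$.
\end{proof}

For the lower bounds we use the function
\[
\Psi_s(\delta,r)=\delta^{s+\min(s,q)}\min(1,\delta^2/r)^{(q-s)_+}\min(1,\delta/r)^{n-1-\max(s,q)}.
\]
If $0<\delta,r\le1$, $\alpha\le h$ and $\sigma(\alpha)\ge s$, then
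\begin{equation}\label{Psi}
\Psi_s(\delta,r)\le\delta^\alpha r^{s-\sigma(\alpha)}.
\end{equation}
Indeed, $\Psi_s$ is piecewise a power of $\delta$, with exponent $h$ for $\delta\le r$. So it suffices to check $\delta=1$, $\delta=r$ and, if $s<q$, $\delta=\sqrt r$. The values of $\Psi_s$ there are $1$, $r^{s+q}$ and $r^s$.

\begin{lem}\label{lower}
Let $z_0$ be a point of the preimage $\tilde N$ of a $C^1$ submanifold of dimension $s\le n-1$. Let $\alpha\le h$ and $\sigma(\alpha)\ge s$. There are $\epsilon>0$ and an open set $W\subset\overline X$ meeting $\partial X$ with the following property. Put $\Sigma_r=\{z\in B(z_0,\epsilon)\mid\rho(z,\tilde N)<r\}$. Then for $y\in W\cap X$ and $r<\epsilon$, in the metric $\di_y$,
\[
\hc^\alpha(\Pi_y\Sigma_r)\gtrsim e^{-\alpha\rho(y,z_0)}r^{\sigma(\alpha)-s}.
\]
\end{lem}

\begin{proof}
Let $L=T_{z_0}\tilde N$, and choose $v_0$ maximizing the rank of $\sV_v|_L$. We claim that this rank is $\min(s,q)$. If not, there is a unit vector $w\in L$ with $\sV_{v_0}w=0$. The derivative at $v_0$ of $v\mapsto\sV_vw$ takes values in the vertical space of $v_0$. By \eqref{sym} it has the same kernel as $\sV_w|_{v_0^\perp}$. The latter map has rank $q$, because $\sV_wv_0=0$. So the derivative is onto. Moving $v$ in a direction whose image lies outside $\sV_{v_0}L$ increases the rank, a contradiction.

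Maximality of the rank is an open condition, so we may assume $v_0\notin L$. Then some $\min(s,q)$ vertical coordinates together with $(s-q)_+$ horizontal coordinates form a coordinate system on $L$. Let $W$ consist of the points $y$ far from $z_0$ such that the direction at $z_0$ away from $y$ is close to $v_0$. If $W$ and $\epsilon$ are small, the following holds for all $y\in W$ and $z\in B(z_0,\epsilon)$. In normal coordinates at $z$ adapted to the direction away from $y$, the piece $\tilde N\cap B(z_0,2\epsilon)$ lies in a uniformly Lipschitz graph over $s$ such coordinates.

Put $t=\rho(y,z_0)$. Consider a set of diameter $e^{-t}\delta$, with $\delta\le1$, containing $\Pi_yz$ for some $z\in\Sigma_r$. By Lemma \ref{box}, its preimage in $\Sigma_r$ lies in a coordinate box at $z$. The sides of the box are $O(1)$ in the radial direction, $O(\delta)$ in horizontal directions and $O(\delta^2)$ in vertical directions. Once the $s$ graph coordinates are fixed, each other coordinate varies over an interval of length $O(r)$ in $\Sigma_r$. Since $\operatorname{vol}\Sigma_r\approx r^{n-s}$, Fubini's theorem shows that the preimage occupies a proportion $\lesssim\Psi_s(\delta,r)$ of $\Sigma_r$. Now \eqref{Psi} and the mass distribution principle give the lemma.
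\end{proof}

\subsection{Dimension estimates}

\begin{proof}[Proof of Theorem \ref{A}]
The set $N(r)$ is covered by $O(r^{-s})$ balls of radius $r$. By \eqref{count} and Lemma \ref{upper}, the $t$-th set in \eqref{cover} has $\alpha$-content $\lesssim e^{(h-\alpha)t-\tau(\sigma(\alpha)-s)t}$. This is summable when $\alpha$ exceeds the solution of \eqref{root}.

Now let $\alpha$ solve \eqref{root}, and take $W$ from Lemma \ref{lower}. For large $g$ with $g^{-1}o\in W$, put
\[
B_g=B(\Pi_o(go),Ce^{-|g|}),\qquad U_g=\Pi_o(g\Sigma_r),\qquad r=e^{-\tau(|g|+C)}.
\]
Almost every ray returns infinitely often to a fixed compact subset of $M$. So, by Lemma \ref{align}(1), $\limsup B_g$ has full measure if $C$ is large. Also $U_g\subset B_g$ and $\limsup U_g\subset E^\tau_N$. By Lemma \ref{lower} and \eqref{root}, $\hc^\alpha(U_g)\gtrsim e^{-h|g|}\approx\mu(B_g)$. Theorem \ref{MTP} gives $E^\tau_N\in\cG^\alpha$, and both assertions follow.
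\end{proof}

\subsection{Targets of arbitrary shape}

\begin{thm}\label{arb}
Let $M$ be closed and locally symmetric. Let $(A_t)_{t\ge0}$ be a decreasing family of nonempty open subsets of $M$. Let $E$ be the set of $v\in SM_{x_0}$ such that $\gamma_v(t)\in A_t$ for arbitrarily large $t$. Then
\[
\hd E\le\sup\Big\{\alpha\in[0,h]\ \Big|\ \sum_{k\in\mathbb N}e^{(h-\alpha)k}\,\hc^{\sigma(\alpha)}(A_k)=\infty\Big\}
\]
for every $x_0$, with equality for Lebesgue almost every $x_0$. The content of $A_k$ is taken in the Riemannian metric.
\end{thm}

\begin{proof}
For the upper bound, cover $A_k$ almost optimally by balls of radius at most $1/4$. Each ball has $O(e^{hk})$ lifts that a ray from $o$ can meet at a time in $[k,k+1]$. Apply Lemma \ref{upper} to each lift.

For the lower bound, suppose the series diverges at $\alpha$, and let $0<\alpha'<\alpha''<\alpha$. We restrict to the infinitely many $k$ with $\hc^{\sigma(\alpha)}(A_k)\ge k^{-2}e^{-(h-\alpha)k}$. By Frostman's lemma, there are a point $z_k\in X$ and a probability measure $\nu_k$ on $A_k':=\tilde A_k\cap B(z_k,1/2)$ with
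\[
\en_{\sigma(\alpha'')}(\nu_k)\lesssim k^2e^{(h-\alpha)k}.
\]
Fix $w$ with $0<|w|\le1$, and let $v$ be a uniformly distributed unit vector. By \eqref{sym} and \eqref{Psi}, for $\delta\le1$,
\[
\mathbb P\big(|\sH_vw|+|\sV_vw|^{1/2}\le\delta\big)\lesssim\Psi_0(\delta,|w|)\le\delta^{\alpha''}|w|^{-\sigma(\alpha'')}.
\]
Hence the mean of $(|\sH_vw|+|\sV_vw|^{1/2})^{-\alpha'}$ is $\lesssim|w|^{-\sigma(\alpha'')}$.

Let $\mathcal S_k=\{y\mid k-R\le\rho(y,z_k)\le k-1\}$, with $R$ a large constant. We integrate over $y$ in polar coordinates about one of the two points in the energy integral. Lemma \ref{box} gives, with energies taken in $\di_y$,
\[
\int_{\mathcal S_k}\en_{\alpha'}((\Pi_y)_*\nu_k)\,dy\lesssim e^{(h+\alpha')k}\,k^2e^{(h-\alpha)k}.
\]
Call $y\in\mathcal S_k$ bad if this energy exceeds $e^{hk}$. The bad set has volume $\lesssim k^2e^{(h-\alpha+\alpha')k}$. Let $b_k(o)$ be the number of bad points in $\Gamma o$. Its integral over a fundamental domain is that volume. So $\sum_ke^{-hk}b_k(o)<\infty$ for almost every $o$.

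Fix such an $o$. If $C$ is large, the balls $B(\Pi_o(gz_k),Ce^{-k})$ with $g^{-1}o\in\mathcal S_k$ cover $\partial X$ for each $k$. Those with $g^{-1}o$ bad have finite total measure. So the limsup of the remaining balls has full measure. Each remaining ball contains $\Pi_o(gA_k')$, which has $\alpha'$-content at least $e^{-hk}$ by \eqref{energy}. The rays in this set meet $A_k$ at a time in $[k-R-1,k]$. Theorem \ref{MTP} gives $E\in\cG^{\alpha'}$.
\end{proof}

\begin{rem}
Let $N$ be a compact set whose Hausdorff and upper box dimensions both equal $s\le n-1$. For $0\le\beta\le n-1$, its $r$-neighbourhood has $\beta$-content $r^{(\beta-s)_++o(1)}$. So the formula of Theorem \ref{A} holds for such sets in closed $M$, for almost every $x_0$.
\end{rem}

\section{Shrinking targets on surfaces}

Now $M$ is a closed surface. Let $K$ be a closed ball about $o$ containing a fundamental domain, and regard $p$ as a point of $K$. Lengths of arcs in $\partial X$ are angles at $o$. We choose $W^-$ so small that it subtends an angle at most $\pi/2$ from every point of $K$.

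\subsection{Angles and Lyapunov exponents}
Let $\varphi:SM\to[1,a]$ be the geodesic curvature of unstable horocycles. It is H\"older continuous, and $\lambda(m)=\int\varphi\,dm$. Let $\Lambda(x,y)$ be the integral of $\varphi$ along $[x,y]$. It changes by $O(1)$ when $x$ and $y$ move by bounded amounts \cite[Lemma 3.2]{PPS}. Write $\Lambda_\zeta(u)=\Lambda(o,\zeta(u))$, and let $T_\zeta$ be the inverse function of $\Lambda_\zeta$. Shadowing orbit segments by closed orbits gives
\begin{equation}\label{range}
\lambda_-u-C\le\Lambda_\zeta(u)\le\lambda_+u+C.
\end{equation}

\begin{lem}\label{angle}
\begin{enumerate}
\item Let $p\in K$ and $\zeta,\zeta'\in\overline X$. If $u=(\zeta|\zeta')$ is at most $\min\{\rho(o,\zeta),\rho(o,\zeta')\}-C$, then $\angle_p(\zeta,\zeta')\approx e^{-\Lambda_\zeta(u)}$. In particular, the arc of radius $e^{-\ell}$ about $\xi$ lies between two visual balls about $\xi$ of radius $\approx e^{-T_\xi(\ell)}$.
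\item For $y$ far from $K$, the map $p\mapsto(\rho(y,p),\Pi_yp)$ is locally bi-Lipschitz on the $1$-neighbourhood of $K$, uniformly in $y$. Here $\partial X$ carries the angular metric. Along a geodesic making an angle $\theta$ with the rays from $y$, the point $\Pi_yp$ moves monotonically at speed $\approx\sin\theta$.
\end{enumerate}
\end{lem}

\begin{proof}
In polar coordinates about any point $x$, the metric is $d\rho^2+j^2d\theta^2$. Positive solutions of the Riccati equation approach each other exponentially, so $j(z)\approx e^{\Lambda(x,z)}$ when $\rho(x,z)\ge1$. Take two rays from $x$ whose endpoints have Gromov product $u$ at $x$. At radius $u+C$ they cut off a circular arc of length $\approx1$, along which $j$ varies by a bounded factor. So their angle is $\approx e^{-\Lambda(x,z)}$, where $z$ lies at distance $u$ along either ray. Taking $x=p$ gives (1).

If rays from $y$ to $\xi$ and $\xi'$ pass near $K$, then $(\xi|\xi')_y=\rho(y,o)+(\xi|\xi')+O(1)$. Hence $\angle_y(\xi,\xi')\approx e^{-\Lambda(y,o)}\angle_o(\xi,\xi')$. Near $K$, the polar coordinates about $y$ have $j\approx e^{\Lambda(y,o)}$. This gives (2).
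\end{proof}

\subsection{Gibbs measures}
We recall standard facts; see \cite{PaPo,PPS} and \cite[\S\S2--3]{PP}. Let $P(b)$ be the pressure of $-b\varphi$, and let $\lambda_b=-P'(b)$. The function $S$ is concave and continuous, and
\[
S(\lambda)=\inf_b(P(b)+b\lambda),\qquad S(\lambda_b)=P(b)+b\lambda_b.
\]
Either $I$ is a point, or the $\lambda_b$ fill the interior of $I$ and $S$ is differentiable there. We have $S\le h$ with equality only at $\lambda_0$. We have $D\le1$ with equality only at $\lambda_1$, the exponent of the Liouville measure. For each $b$ there is a probability measure $\nu_b$ on $\partial X$ such that
\begin{equation}\label{gibbs}
\nu_b(B(\xi,e^{-u}))\approx e^{-P(b)u-b\Lambda_\xi(u)}\qquad\text{for all }\xi\text{ and }u\ge0,
\end{equation}
and $\Lambda_\xi(u)/u\to\lambda_b$ for $\nu_b$-almost every $\xi$.

Finitely many values of $b$ approximate the infimum defining $S$ to any given accuracy, uniformly on $I$. So \eqref{gibbs} implies the following bound, uniformly for $\lambda\in I$ and $u=O(t)$, as $t\to\infty$:
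\begin{equation}\label{spec}
\{\xi\mid\Lambda_\xi(u)=\lambda u+o(t)\}\text{ has at most }e^{S(\lambda)u+o(t)}\text{ points that are }e^{-u}\text{-separated}.
\end{equation}
The same bound holds for the number of $y\in\Gamma o$ with $\rho(o,y)=u+O(1)$ and $\Lambda(o,y)=\lambda u+o(t)$.

From now on $\ell=\tau t$. Since $\Delta$ is continuous and $E^\tau_p$ decreases with $\tau$, it suffices to prove Theorem \ref{B} for each fixed $\tau$.

\subsection{Upper bounds}
Let $I_t$ be a $1/t$-net in $I$ with $O(t)$ points. Say that $\zeta\in\partial X$ has \emph{type} $\lambda\in I_t$ if $|\Lambda_\zeta(\ell/\lambda)-\ell|\le C$, and let $Z(\lambda)$ be the set of such $\zeta$. Say that $y\in\Gamma o$ with $t\le\rho(o,y)<t+1$ has type $\lambda$ if
\[
|\Lambda_y(\vartheta(\lambda)t)-\lambda\vartheta(\lambda)t|\le C.
\]
By \eqref{range} and the intermediate value theorem, every $\zeta$ and every $y$ has a type if $C$ is large. By \eqref{count}, \eqref{spec} and Lemma \ref{angle}:
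\begin{itemize}
\item $Z(\lambda)$ is covered by $e^{D(\lambda)\ell+o(t)}$ arcs of length $e^{-\ell}$;
\item at most $e^{((1-\vartheta(\lambda))h+\vartheta(\lambda)S(\lambda))t+o(t)}$ points $y$ have type $\lambda$.
\end{itemize}
If $\lambda\ge\tau$ and $y$ has type $\lambda$, then $\Pi_py$ has type $\lambda$, with a larger constant. Note that $\Pi_py$ and $\Pi_yp$ are the two ends of one geodesic through $p$.

Let $n_t(p,\lambda,\lambda')$ be the number of $y$ of type $\lambda$ with $\Pi_yp\in Z(\lambda')$. For such $y=g^{-1}o$, Lemma \ref{angle} gives
\begin{equation}\label{diam}
\operatorname{diam}\big(g\,\Pi_yB(p,Ce^{-\ell})\big)\lesssim e^{-(1+\tau/\lambda')t}.
\end{equation}

\begin{proof}[Proof of the upper bound in Theorem \ref{B}]
By Lemma \ref{angle}(2), for each $y$ the set of $p\in K$ with $\Pi_yp\in Z(\lambda')$ has area at most $e^{(D(\lambda')-1)\ell+o(t)}$. Therefore
\begin{equation}\label{first}
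\int_Kn_t(p,\lambda,\lambda')\,dp\le e^{G(\lambda,\lambda')t+o(t)}.
\end{equation}
We claim also that
\begin{equation}\label{tubes}
\area\{p\in K\mid n_t(p,\lambda,\lambda')>0\}\le e^{(D(\lambda)+D(\lambda')-1)\ell+o(t)}.
\end{equation}
If $\lambda<\tau$, this follows from \eqref{first}, because then $G(\lambda,\lambda')\le\tau(D(\lambda)+D(\lambda')-1)$.

If $\lambda\ge\tau$, such a point $p$ lies on a geodesic joining one of $e^{(D(\lambda)+D(\lambda'))\ell+o(t)}$ pairs of arcs $J,J'$ of length $e^{-\ell}$. Fix $\eta\in J$. Angles at $p$ and at $o$ are comparable, so $\Pi_\eta p$ is within angle $O(e^{-\ell})$ of $J'$. By Lemma \ref{angle}(2), applied with $y$ close to $\eta$, these points $p$ have area $O(e^{-\ell})$. This proves \eqref{tubes}.

Fix $\epsilon>0$. There are $O(t^2)$ pairs of types. By the Borel--Cantelli lemma, for almost every $p$ and all large $t$ we have $n_t\le e^{(G+\epsilon)t}$ for all pairs, and $n_t=0$ unless $D(\lambda)+D(\lambda')\ge1-\epsilon$. By \eqref{cover} and \eqref{diam}, $\hd E^\tau_p$ is at most the maximum of $(G+\epsilon)/(1+\tau/\lambda')$ over such pairs in $I^2$. By compactness, this tends to $\Delta(\tau)$ as $\epsilon\to0$.
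\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{C}]
Here $\vartheta(\lambda)=\tau/\lambda$ on all of $I$. For the points $y$ counted by $n_t$, the endpoint $\Pi_py$ lies both in $Z(\lambda)$ and in the image of $Z(\lambda')$ under the antipodal map at $p$. This map is bi-Lipschitz for the angular metric. So these endpoints are covered by $e^{\min(D(\lambda),D(\lambda'))\ell+o(t)}$ arcs of length $e^{-\ell}$ meeting $Z(\lambda)$. Each arc has visual diameter $O(e^{-\ell/\lambda})$, and so accounts for $O(e^{h(t-\ell/\lambda)})$ points $y$.

Put $\lambda^*=\max(\lambda,\lambda')$. We obtain
\[
n_t\le\exp\big(((1-\tau/\lambda^*)h+\tau D(\lambda^*))t+o(t)\big),
\]
and the diameters in \eqref{diam} are $O(e^{-(1+\tau/\lambda^*)t})$. The bound follows from \eqref{cover}.
\end{proof}

\subsection{Prescribing the past and the future}
The next lemma selects geodesic segments that are unconstrained at first and have exponent $\lambda$ just before reaching the target.

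\begin{lem}\label{past}
Let $\lambda=\lambda_b$ and $0<\vartheta<1$. Put $t_2=\vartheta t$, $t_1=t-t_2$ and
\[
\Theta(k)=h\min(k,t_1)+S(\lambda)(k-t_1)_+.
\]
For large $t$ there is a probability measure $\omega$ on $\Gamma$ with the following properties, uniformly in $\zeta,\zeta'\in\overline X$.
\begin{enumerate}
\item Each $g$ in the support has $|g|=t+O(1)$, and $\Lambda_{g^{-1}o}(u)=\lambda u+o(t)$ for $u\le t_2$. Moreover, $g^{\pm1}o$ has Gromov product $\gtrsim t$ with a point of $W_0^\pm$.
\item $\omega\{g\mid(go|\zeta)\ge k\}\lesssim e^{-hk}$ for $0\le k\le t_1$.
\item For $0\le k\le t$ and $0\le u\le t_2$,
\[
\omega\{g\mid(go|\zeta)\ge k,\ (g^{-1}o|\zeta')\ge u\}\le e^{-\min\{\Theta(t),\,\Theta(k)+S(\lambda)u\}+o(t)}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
By Egorov's theorem, $\Lambda_\xi(u)/u\to\lambda$ uniformly on some set of positive $\nu_b$-measure. By \eqref{gibbs}, a maximal $e^{-t_2}$-separated subset of this set has $e^{S(\lambda)t_2+o(t)}$ points. For each such point $\xi$, choose $\gamma$ with $\gamma^{-1}o$ boundedly close to $\xi(t_2)$, and align it by Lemma \ref{align}(2). This procedure is boundedly many to one. It gives a set $Y_2$ of $e^{S(\lambda)t_2+o(t)}$ aligned elements $\gamma$ with $|\gamma|=t_2+O(1)$ and $\Lambda_{\gamma^{-1}o}(u)=\lambda u+o(t)$ for all $u\le|\gamma|$.

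In the same way, a maximal $e^{-t_1}$-separated subset of $\partial X$ gives a set $Y_1$ of $\approx e^{ht_1}$ aligned elements of length $t_1+O(1)$. Let $\omega$ be the law of $g=\gamma_1\gamma_2$, where the $\gamma_i\in Y_i$ are independent and uniform. The segment $[o,go]$ passes boundedly close to $\gamma_1o$. This gives (1), and (2) follows from \eqref{count}.

For (3), we first show that
\begin{equation}\label{middle}
\#\{\gamma\in Y_2\mid(\gamma o|\zeta)\ge j,\ (\gamma^{-1}o|\zeta')\ge u\}\le e^{S(\lambda)(t_2-j-u)_++o(t)}.
\end{equation}
Decreasing $j$, we may assume $j+u\le t_2$. Choose $\beta,\beta'\in\Gamma$ with $\beta o$ near $\zeta(j)$ and $\beta'^{-1}o$ near $\zeta'(u)$, and write $\gamma=\beta\gamma'\beta'$. Then $[o,\gamma o]$ passes near $\beta o$ at time $j$ and near $\beta\gamma'o$ at time $t_2-u$. Hence $|\gamma'|=t_2-j-u+O(1)$ and $\Lambda(o,\gamma'^{-1}o)=\lambda|\gamma'|+o(t)$. So \eqref{middle} follows from the orbit version of \eqref{spec}.

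If $k\le t_1$, the two conditions in (3) constrain $\gamma_1$ and $\gamma_2$ separately. We then use \eqref{count}, and \eqref{middle} with $j=0$. If $k>t_1$, there are boundedly many choices for $\gamma_1$, and $(\gamma_2o|\gamma_1^{-1}\zeta)\ge k-t_1-O(1)$. We then use \eqref{middle} with $j=k-t_1-O(1)$.
\end{proof}

The following density selects geodesics with exponent close to $\lambda'$ after the target. It is nearly uniform at large scales, which will let us pass from a set of targets of positive measure to one of full measure.

\begin{lem}\label{future}
Let $\lambda'=\lambda_{b'}$, $0<\epsilon<1$ and $\kappa=1-D(\lambda')+\epsilon$. For large $\ell$ there is a Borel function $f\ge0$ on $\partial X$ such that:
\begin{enumerate}
\item the mean of $f$ on any arc of length at least $e^{-\epsilon\ell}$ is $\approx1$;
\item $f\lesssim e^{\kappa\ell}$, and the mean of $f$ on any arc $J$ is $\lesssim|J|^{-\kappa}$;
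\item $T_\zeta(\ell)\le(1/\lambda'+2\epsilon)\ell$ whenever $f(\zeta)>0$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a compact set $A\subset W^+\cap\partial X$ of positive $\nu_{b'}$-measure on which $\Lambda_\xi(u)/u\to\lambda'$ uniformly. Let $\nu$ be the normalized restriction of $\nu_{b'}$ to $A$. By \eqref{gibbs} and Lemma \ref{angle}, $\nu(J)\lesssim|J|^{1-\kappa}$ for all arcs $J$.

Divide $\partial X$ into equal arcs $J_i$ of length $L\in[e^{-\epsilon\ell}/10,e^{-\epsilon\ell}/5]$. By Lemmas \ref{align}(3) and \ref{angle}, there are $g_i$ with $g_i^{-1}o\in W^-$, $g_iA\subset J_i$ and $\Lambda(o,g_io)=\epsilon\ell+O(1)$. For $\xi\in A$,
\[
\Lambda_{g_i\xi}(|g_i|+u)=\epsilon\ell+\Lambda_\xi(u)+O(1).
\]
So $g_i$ multiplies angles between points of $A$ by a factor $\approx L$. Since $\varphi\ge1$, we also get $T_{g_i\xi}(\ell)\le\epsilon\ell+\ell/\lambda'+o(\ell)$.

Put $\bar\nu=L\sum_i(g_i)_*\nu$. Then $\bar\nu(J)\approx|J|$ if $|J|\ge2L$, and $\bar\nu(J)\lesssim|J|^{1-\kappa}$ for all $J$. Let $f(\zeta)$ be $e^\ell/2$ times the $\bar\nu$-measure of the arc of radius $e^{-\ell}$ about $\zeta$. Properties (1) and (2) follow. So does (3), because $T_\zeta(\ell)$ changes by $O(1)$ when $\zeta$ moves through an angle $e^{-\ell}$.
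\end{proof}

\subsection{Lower bounds}

\begin{proof}[Proof of the lower bound in Theorem \ref{B}]
Let $0<\alpha<\Delta(\tau)$. Note that $\Delta(\tau)\le h$.

\textbf{Step 1. Parameters.} Take a maximizing pair $(\lambda,\lambda')$, and move both entries slightly towards $\lambda_1$. By concavity of $S$, this strictly increases each value of $D$ that is less than $1$. So we may assume that $\lambda=\lambda_b$, $\lambda'=\lambda_{b'}$, $D(\lambda)+D(\lambda')>1$, and $G(\lambda,\lambda')>\alpha(1+\tau/\lambda')$.

If $\tau<\lambda$, put $\vartheta=\tau/\lambda$. Otherwise $G=S(\lambda)-\tau(1-D(\lambda'))>0$, and we take $\vartheta$ slightly less than $1$. In both cases, for small $\epsilon$ and with $\kappa$ as in Lemma \ref{future},
\begin{gather}
\kappa\lambda\le\chi:=\kappa\tau/\vartheta<S(\lambda),\label{par1}\\
\alpha(1+\tau/\lambda'+3\epsilon\tau)<(1-\vartheta)h+\vartheta S(\lambda)-\kappa\tau.\label{par2}
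\end{gather}
We also assume $u_0:=\epsilon\ell/(2a)<t_2$. Take $\omega$ and $f$ from Lemmas \ref{past} and \ref{future}, with $t$ an integer.

Fix $x\in\Gamma o$ and a ball $Q\subset K$ of radius $r_Q\le1$. In what follows, the constants in $\lesssim$ and $\approx$ do not depend on $x$ or $Q$. The threshold for $t$ and the terms $o(t)$ may depend on both.

\textbf{Step 2. A measure on the rays hitting the target.} For $g$ in the support of $\omega$ and $p\in K$, put
\[
\xi_{g,p}=\Pi_x(gp),\qquad f_g(p)=f(\Pi_{g^{-1}x}p),\qquad\delta=e^{-t-(1/\lambda'+3\epsilon)\ell}.
\]
Let $\mu_{g,p}$ be the normalized restriction of $\mu$ to $B(\xi_{g,p},\delta)$, and define
\[
\fm_p=\int f_g(p)\,\mu_{g,p}\,d\omega(g).
\]
We have $(\xi_{g,p}|go)\ge t-C_x$, so these balls lie in $W^+$ by Lemma \ref{past}(1).

Suppose $f_g(p)>0$, and put $\zeta=\Pi_{g^{-1}x}p=g^{-1}\xi_{g,p}$. By Lemma \ref{future}(3),
\[
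g^{-1}B(\xi_{g,p},\delta)\subset B(\zeta,Ce^{-T_\zeta(\ell)-\epsilon\ell}).
\]
Since $\varphi\ge1$, this ball lies within angle $O(e^{-(1+\epsilon)\ell})$ of $\zeta$. By Lemma \ref{angle}(2), every ray from $x$ to $B(\xi_{g,p},\delta)$ passes within $O(e^{-(1+\epsilon)\ell})$ of $gp$. It does so at a time within $C_x$ of $t$. Thus $\fm_p$ is carried by the set $U(x,t/2)$ of Corollary \ref{crit}, for $N=\{p\}$.

\textbf{Step 3. Correlations.} Write $\mathbb E$ for the mean over $p\in Q$. Lemmas \ref{angle}(2) and \ref{future}(1) give $\mathbb Ef_g\approx1$. Hence the mass of $\fm_p$ satisfies $\mathbb E\|\fm_p\|\approx1$.

For $g,g'$ in the support of $\omega$, put $u=(g^{-1}o|g'^{-1}o)$ and $\bar u=\min(u,t_2)$. We claim that
\begin{equation}\label{corr}
\mathbb E(f_gf_{g'})\lesssim1\quad\text{if }u\le u_0,\qquad\mathbb E(f_gf_{g'})\le e^{\chi\bar u+o(t)}\quad\text{in all cases}.
\end{equation}
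If $u>t_2$, this follows from $f\lesssim e^{\kappa\ell}=e^{\chi t_2}$.

Let $u\le t_2$. The points $y=g^{-1}x$ and $y'=g'^{-1}x$ lie in $W^-$. They are at the fixed distance $\rho(o,x)$ from $g^{-1}o$ and $g'^{-1}o$, and $t-u\to\infty$. So Lemma \ref{angle}(1) shows that, for every $p\in Q$,
\[
\angle_p(y,y')\approx\theta:=e^{-\Lambda_{g^{-1}o}(u)},
\]
and this angle is at most $\pi/2$. Integrate in polar coordinates about $y$. On each radial segment in $Q$ the function $f_g$ is constant, while $\Pi_{y'}p$ moves monotonically at speed $\approx\theta$. Consequently,
\[
\mathbb E(f_gf_{g'})\lesssim\sup\Big\{\frac1{|J|}\int_Jf\ \Big|\ J\text{ an arc},\ |J|\approx\theta r_Q\Big\}.
\]
If $u\le u_0$, then $\theta\ge e^{-\epsilon\ell/2}$, and Lemma \ref{future}(1) applies. In general $\theta=e^{-\lambda u+o(t)}$, and we use Lemma \ref{future}(2) and \eqref{par1}. This proves \eqref{corr}.

\textbf{Step 4. Energy.} Put $k=(go|g'o)$. Since $\mu$ is $h$-regular and $\alpha<h$, the mutual $\alpha$-energy of $\mu_{g,p}$ and $\mu_{g',p}$ is $\lesssim\delta^{-\alpha}$. If $k\le t-\sqrt t$, it is $\lesssim e^{\alpha k}$, because then $(\xi_{g,p}|\xi_{g',p})=k+O(1)$.

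The function $\Theta$ is concave, so by \eqref{par2} there is $c>0$ with $\Theta(k)\ge(\alpha+c)k$ on $[0,t]$. We estimate $\mathbb E\,\en_\alpha(\fm_p)$ by fixing $g$ and integrating over $g'$, using Lemma \ref{past} and \eqref{corr}. There are three cases.

(i) The pairs with $k\le t-\sqrt t$ and $u\le u_0$ contribute
\[
\lesssim\sum_{0\le k\le t_1}e^{(\alpha-h)k}+\sum_{t_1<k\le t}e^{\alpha k-\Theta(k)+o(t)}\lesssim1.
\]

(ii) The pairs with $k\le t-\sqrt t$ and $u>u_0$ contribute $O(t^2)$ terms, one for each pair of integer parts of $k$ and $\bar u$. Up to $o(t)$, the logarithm of each term is at most
\[
\alpha k+\chi\bar u-\min\{\Theta(t),\Theta(k)+S(\lambda)\bar u\}\le\max\{\alpha t+\kappa\ell-\Theta(t),\ -(S(\lambda)-\chi)u_0\}.
\]
By \eqref{par1} and \eqref{par2}, this is a negative multiple of $t$.

(iii) The pairs with $k>t-\sqrt t$ contribute at most $\delta^{-\alpha}e^{\kappa\ell-\Theta(t)+o(t)}$. This tends to zero by \eqref{par2}.

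Therefore $\mathbb E\,\en_\alpha(\fm_p)\lesssim1$.

\textbf{Step 5. Conclusion.} Since $\di\le1$, we also have $\mathbb E\|\fm_p\|^2\lesssim1$. By the Paley--Zygmund and Markov inequalities, there are $c_1,C_1>0$, independent of $x$ and $Q$, such that
\[
\mathcal P_t=\{p\in K\mid\|\fm_p\|\ge c_1,\ \en_\alpha(\fm_p)\le C_1\}
\]
satisfies $\area(\mathcal P_t\cap Q)\ge c_1\area(Q)$ for all large $t$. The set $\limsup_t\mathcal P_t$ satisfies the same inequality, for every $Q$. By the Lebesgue density theorem it has full measure in $K$.

For $p$ in this set, \eqref{energy} gives $\hc^\alpha(U(x,t_0))\ge c_1^2/C_1$ for all $t_0$. There are only countably many $x\in\Gamma o$. So Corollary \ref{crit} gives $E^\tau_p\in\cG^\alpha$ for almost every $p$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{C}]
Let $p$ be a centre of symmetry, and let $0<\alpha<\Delta^*(\tau)$. Choose $\lambda=\lambda'=\lambda_b$ and $\epsilon>0$ so that \eqref{par2} holds with $\vartheta=\tau/\lambda<1$ and with $\kappa$ replaced by $0$.

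The symmetry lifts to an isometry of $X$ that fixes $p$, preserves $\varphi$, and exchanges $\Pi_py$ and $\Pi_yp$. Take $y=g^{-1}x$ with $g$ in the support of $\omega$, and put $\zeta=\Pi_yp$. Lemma \ref{past}(1) gives $\Lambda_\zeta(t_2)=\ell+o(t)$. So $\zeta$ satisfies the inequality in Lemma \ref{future}(3).

Step 2 therefore applies with every $f_g$ replaced by $1$. The measure $\fm_p$ is now a probability measure. With no averaging over $p$, the estimates (i) and (iii) of Step 4 cover all pairs and give $\en_\alpha(\fm_p)\lesssim1$. Corollary \ref{crit} gives $E^\tau_p\in\cG^\alpha$.

Finally, suppose the curvature is not constant. If $I$ were a point, the Liouville measure would have maximal entropy. By Katok's theorem \cite{Kat}, on a negatively curved surface this forces constant curvature. So $\lambda_0$ and $\lambda_1$ are interior points of $I\subset[1,a]$.

The pair $(\lambda_0,\lambda_1)$ gives $\Delta(\tau)\ge h/(1+\tau/\lambda_1)>h/(1+\tau)$. The numerator in the definition of $\Delta^*$ is at most $h$, with equality only at $\lambda_0<a$. Hence $\Delta^*(\tau)<h/(1+\tau/a)$.

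Now put $\alpha=\Delta(\tau)$ and
\[
\Xi(\lambda)=h-\alpha+\tau D(\lambda)-(h+\alpha)\tau/\lambda.
\]
Then $\Delta^*(\tau)>\alpha$ exactly when $\Xi$ is positive somewhere on $I$. A maximizing pair for $\Delta(\tau)$ satisfies $G(\lambda,\lambda')=\alpha(1+\tau/\lambda')$, which rearranges to
\[
h\,\Xi(\lambda)+\alpha\,\Xi(\lambda')=\tau\big(\alpha(1-D(\lambda))+h(1-D(\lambda'))\big).
\]
The right side is positive unless $\lambda=\lambda'=\lambda_1$. In that case $\Xi(\lambda_1)=0$. Since $D$ has an interior maximum at $\lambda_1$, we get $\Xi'(\lambda_1)=(h+\alpha)\tau/\lambda_1^2>0$. So $\Xi$ takes a positive value in either case.
\end{proof}

\end{document}
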